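\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
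\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\BBB}{\mathrm{(BBB)}}
\newcommand{\BAA}{\mathrm{(BAA)}}
\newcommand{\ABA}{\mathrm{(ABA)}}
\newcommand{\AAB}{\mathrm{(AAB)}}

\title{Mirror transforms of brane involutions and\\ inversions of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A brane involution on an irreducible holomorphic symplectic manifold gives two involutions on the second cohomology of the mirror, called direct and indirect. Franco, Jardim and Menet showed that these come from brane involutions when automorphisms act faithfully on $H^2$ and, in the indirect case, a monodromy condition holds.

We prove the direct case for every irreducible holomorphic symplectic manifold. In the indirect case we remove both assumptions for a class of manifolds containing all the known deformation types. We also extend the indirect transform to all four types of branes, and find that it exchanges the types $\BBB$ and $\ABA$.
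\end{abstract}

\tableofcontents

\section{Introduction}

Mirror symmetry is expected to match the branes on a manifold with those on its mirror. In the hyperk\"ahler setting of Kapustin and Witten \cite{KW} there are four types of branes, $\BBB$, $\BAA$, $\ABA$ and $\AAB$. The letters record whether the brane is complex or Lagrangian for each of three K\"ahler structures. Many examples are fixed loci of isometric involutions, known as \emph{brane involutions}.

For an irreducible holomorphic symplectic (IHS) manifold $X$, Huybrechts \cite{Huy} defines a mirror $Y$ in terms of a hyperbolic plane $U\subset H^2(X,\ZZ)$ and a B-field $\beta$. Franco, Jardim and Menet \cite{FJM} attach to a brane involution on $X$ a \emph{direct} and an \emph{indirect} mirror involution of $H^2(Y,\ZZ)$. The second generalizes the lattice mirror of Dolgachev \cite{Dol} and Camere \cite{Cam}. By \cite[Theorem 4.13]{FJM}, these isometries are induced by brane involutions of $Y$ under two assumptions. The group $\Aut_0(X)$ of automorphisms acting trivially on $H^2(X,\ZZ)$ must be trivial, and in the indirect case the isometry must be a monodromy operator.

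The first assumption excludes manifolds of generalized Kummer type and of type OG6 \cite{BNS,MW}. It reflects a real difficulty. The Torelli theorem, like its antiholomorphic version \cite{CF}, gives an automorphism whose square is only known to lie in $\Aut_0$. A monodromy involution may be induced by automorphisms and yet by no involution [Example \ref{ex Kummer}].

\

In this article we prove that the direct mirror involution comes from a brane involution for \emph{every} IHS manifold, and that the indirect one does so for \emph{every known deformation type}, with no assumption on $\Aut_0$ or on monodromy [Theorem \ref{tm main}]. The types transform as follows. The two starred entries do not appear in \cite{FJM}, even for K3 surfaces.
\[
\begin{array}{|c|c|c|}
\hline
\text{Type on } X & \text{Direct transform} & \text{Indirect transform}\\
\hline
\BBB & \BBB & \ABA^{\star}\\
\BAA & \AAB & \BAA\\
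\ABA & \ABA & \BBB^{\star}\\
\AAB & \BAA & \AAB\\
\hline
\end{array}
\]
The proof of the indirect case uses no explicit models. It applies in dimension $2n$ whenever $b_2\geq5$ and the Fujiki constant $c$ is at most $n+1$, provided that for $c\geq 3$ the $(-2)$-classes of $U$ are never classes of prime divisors [Hypothesis \ref{hyp}]. We do not know whether the indirect statement holds for a hypothetical deformation type outside this class. It fails for a singular K3 surface with $c=n+2$ [Example \ref{ex orbifold}]. We also deduce from work of Amerik and Verbitsky that the mirror exists for very general $\beta$, without the hypotheses of \cite[Section 4.2]{FJM} [Proposition \ref{pr existence}].

In Section \ref{sc prelim} we use Markman's universal family to show that realizability by an involution does not depend on the hyperk\"ahler structure. This settles the direct case. For the indirect case we move the involution to a Lagrangian fibration and compose it with a fibrewise inversion. For K3 surfaces, the study of mirror involutions through elliptic fibrations goes back to Gross and Wilson \cite{GW}; see also \cite{AE}. In higher dimension the fibration need not have a section, so we must construct an inversion, and choose it to commute with the given involution. We do this in Section \ref{sc inversions} by means of theta groups. The main step is an argument with the Poisson bivector, showing that the inversions of the polarized fibres have no monodromy unless the kernel of the polarization is $2$-torsion. For the known deformation types this kernel was described by Kim \cite{Kim} using explicit models, and related theta groups were computed by O'Grady \cite{OG}. Section \ref{sc mirror} contains the main theorem and Section \ref{sc examples} the examples.

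\section{Preliminaries}\label{sc prelim}

\subsection{Marked manifolds and wall classes}

Fix a connected component $\Mm$ of the moduli space of marked IHS manifolds of dimension $2n$. We use the markings to identify each $H^2(X,\ZZ)$, with its primitive Beauville--Bogomolov form, with one lattice $\Gamma$, and we omit them from the notation. The \emph{Fujiki constant} $c$ is normalized by
\[
\int_X x^{2n}=c\,\frac{(2n)!}{2^n\,n!}\,(x\cdot x)^n .
\]
The group $\mathrm{O}(\Gamma)$ acts by changing the marking, and the stabilizer of $\Mm$ is the monodromy group $\Mon$. The group $\Aut_0(X)$ is finite and forms a local system in families \cite[Theorem 2.1]{HT}. A \emph{period} is a class $\sigma\in\Gamma_\CC$ with $\sigma^2=0$ and $\sigma\cdot\overline\sigma>0$. The period map is a local isomorphism.

Let $\Delta\subset\Gamma$ be the set of primitive wall classes, also called MBM classes \cite{Mon1,AV1}. They have negative square. We collect the facts that we need.

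\begin{theorem}\label{tm facts}
Let $X\in\Mm$.
\begin{enumerate}
\item[(a)] \cite[Theorem 1.3]{Mar1} An element of $\Mon$ that preserves the Hodge structure of $X$ and fixes a K\"ahler class is induced by an automorphism of $X$. In particular, it fixes the point $X$ of $\Mm$.
\item[(b)] \cite[Theorem 6.2]{AV1} The hyperplanes $D^\perp$, for $D\in\Delta\cap\Pic X$, cut the positive cone of $X$ into chambers, one of which is the K\"ahler cone.
\item[(c)] \cite[Theorem 4.9]{AV2} Let $\sigma$ be a period and let $\omega\in\Gamma_\RR$ satisfy $\omega^2>0$ and $\omega\cdot\sigma=0$. There is a member of $\Mm$ with period $\sigma$ on which $\omega$ or $-\omega$ is K\"ahler if and only if no $D\in\Delta$ is orthogonal to both $\sigma$ and $\omega$.
\item[(d)] \cite[Theorem 3.17]{AV3} If $b_2\geq5$, the squares of the elements of $\Delta$ are bounded.
\item[(e)] \cite[Propositions 5.6 and 6.2]{Mar1} Suppose that $X$ is projective. If $E$ is a prime divisor with $E^2<0$, then $2(E\cdot x)/E^2\in\ZZ$ for all $x\in\Gamma$, and the reflection in $E$ lies in $\Mon$. If there is no such divisor, every chamber in (b) is the K\"ahler cone of a birational IHS model of $X$.
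\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Mar2}, Theorem 1.1 and Lemma 2.1]\label{tm universal}
There is a marked family $\Xx\to\Mm$ such that any marked family with classifying map $\kappa$ to $\Mm$ is the twist of $\kappa^*\Xx$ by a torsor under the local system $\Aut_0$. Every local system on $\Mm$ is trivial.
\end{theorem}

A \emph{lift} of $g\in\Mon$ is an automorphism of $\Xx$ that covers the action of $g$ on $\Mm$ and induces $g$ on the second cohomology of the fibres.

\begin{lemma}\label{lm lifts}
For $g\in\Mon$ and $p\in\Mm$, restriction is a bijection from the lifts of $g$ to the finite set of isomorphisms $\Xx_p\to\Xx_{gp}$ inducing $g$.
\end{lemma}

\begin{proof}
Composing the marking of $\Xx$ with $g$ gives a marked family with classifying map $g$. By Theorem \ref{tm universal}, the marked isomorphisms from this family to $g^*\Xx$ form a locally constant sheaf, which is therefore constant. Its global sections are the lifts of $g$, and its stalk at $p$ is the set in the statement.
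\end{proof}

\subsection{Brane involutions}

A \emph{hyperk\"ahler structure} is a triple $(X,\sigma_X,\omega_X)$, where $X\in\Mm$, $\sigma_X$ is a holomorphic symplectic form and $\omega_X$ is a K\"ahler class. We give $X$ the Ricci-flat metric of class $\omega_X$ and put
\[
W_X=\langle\omega_X,\Ree\sigma_X,\Ima\sigma_X\rangle_\RR .
\]
The rays of $W_X$ correspond to the complex structures of the twistor family, each of which gives a point of $\Mm$. An isometry acts on $W_X$ by a rotation. It is holomorphic for the rays that it fixes and antiholomorphic for those that it reverses.

We count the identity as an involution. A \emph{brane involution} is an isometric involution having $\omega_X$, $\Ree\sigma_X$ and $\Ima\sigma_X$ as eigenvectors. The eigenvalues $(\epsilon_1,\epsilon_2,\epsilon_3)$ have product $1$, and the \emph{type} is obtained by writing B for $+1$ and A for $-1$.

Call an involution $\iota\in\mathrm{O}(\Gamma)$ \emph{geometric} if it is induced by a holomorphic involution of at least one member of $\Mm$.

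\begin{proposition}\label{pr transport}
Let $(Y,\sigma_Y,\omega_Y)$ be a hyperk\"ahler structure and let $\iota\in\mathrm{O}(\Gamma)$ be an involution preserving $W_Y$. Then $\iota$ is induced by an isometric involution of $Y$ if and only if it is geometric.
\end{proposition}

\begin{proof}
A rotation of $W_Y$ fixes a ray, so an isometric involution is holomorphic for some member of the twistor family. This proves one implication.

Conversely, let $f$ be a holomorphic involution of $\Xx_p$ inducing $\iota$. Then $\iota\in\Mon$. By Lemma \ref{lm lifts}, $f$ extends to a lift $\tilde f$ of $\iota$. Its square is a lift of the identity that is trivial on $\Xx_p$, so $\tilde f^2=\id$.

Monodromy operators preserve the orientation of positive $3$-planes. Hence $\iota$ fixes a ray of $W_Y$ and acts as $\pm1$ on its orthogonal complement in $W_Y$. By Theorem \ref{tm facts}(a), $\iota$ fixes the point $q\in\Mm$ given by this ray. So $\tilde f$ restricts to a holomorphic involution of $\Xx_q$ inducing $\iota$. This involution fixes the K\"ahler class of the metric of $Y$, and is therefore an isometry.
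\end{proof}

\subsection{Lagrangian fibrations}

\begin{theorem}\label{tm SYZ}
Let $Z\in\Mm$ be projective and let $v\in\Pic Z$ be primitive, nef and isotropic. There is a Lagrangian fibration $\pi:Z\to\PP^n$ such that $\pi^*\Oo(1)$ has class $v$. It extends over the germ of deformations of $Z$ on which $v$ stays of type $(1,1)$.
\end{theorem}

For the known deformation types, the fibration over $\PP^n$ is given by \cite{Mat2,MR,MO}. In general we rely on recent preprints: semiampleness is proved in \cite{EM,OAI1} and the base is identified in \cite{OAI2}. For the primitivity of $\pi^*\Oo(1)$ see \cite{KOS,KV}. The last assertion is due to Matsushita \cite{Mat1}.

Write $B^o\subset\PP^n$ for the set of regular values of $\pi$. For $b\in B^o$ the fibre $F_b$ is a torsor under an abelian variety $A_b$. The symplectic form $\sigma$ identifies $T_b^*\PP^n$ with $\Lie A_b$: a local $1$-form $\alpha$ gives the vertical vector field dual to $\pi^*\alpha$. The time-one flow of this field changes $\sigma$ by $\pm\pi^*d\alpha$. It follows that translations by local torsion sections preserve $\sigma$.

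\section{Inversions of Lagrangian fibrations}\label{sc inversions}

From now on we fix a hyperbolic plane $U\subset\Gamma$, with a basis of isotropic vectors $v,v^*$ such that $v\cdot v^*=1$. We put $M=U^\perp$, so that $\Gamma=U\oplus M$, and define
\[
\tau=\id_U\oplus(-\id_M).
\]

\begin{hypothesis}\label{hyp}
We have $b_2\geq5$, and one of the following holds:
\begin{enumerate}
\item[(1)] $c\leq2$;
\item[(2)] $c\leq n+1$, and no projective member of $\Mm$ contains a prime divisor of class $\pm(v-v^*)$.
\end{enumerate}
\end{hypothesis}

\begin{lemma}\label{lm known}
Hypothesis \ref{hyp} holds for every known deformation type and every $U$.
\end{lemma}

\begin{proof}
All known types have $b_2\geq7$. One has $c=1$ for K3 surfaces and the types $\mathrm{K3}^{[n]}$ and OG10, and $c=n+1$ for generalized Kummer type and OG6; see \cite{Rap}. The class $v-v^*$ has square $-2$ and divisibility $1$. On a manifold of type OG6 such a class is never effective \cite[Proposition 6.8]{MR}. The reflection in $v-v^*$ has determinant $-1$ and acts trivially on the discriminant group. In generalized Kummer type it is therefore not a monodromy operator \cite[Theorem 4.3]{Mon2}, and we conclude by Theorem \ref{tm facts}(e).
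\end{proof}

\subsection{Theta groups}

In this subsection $F$ is a torsor under an abelian variety $A$ of dimension $n$, and $L$ is an ample line bundle on $F$. We put $V=H^0(F,L)$ and $c=\dim V$; in the application this will be the Fujiki constant. Let $K\subset A$ be the group of translations preserving the class of $L$ in $\Pic F$. Their lifts to $L$ form the theta group, a central extension
\[
1\longrightarrow\CC^*\longrightarrow G\longrightarrow K\longrightarrow 0 .
\]
By \cite[\S1]{Mum}, $K$ has order $c^2$, the commutator pairing on $K$ is non-degenerate, and $V$ is a faithful irreducible representation of $G$. If $\tilde g\in G$ denotes a lift of $g$, then
\begin{equation}\label{eq End}
\End V=\bigoplus_{g\in K}\CC\,\tilde g ,
\end{equation}
and $K$ acts by conjugation on these lines through pairwise distinct characters.

An \emph{inversion} of $(F,L)$ is an automorphism $t$ of $F$ that acts as $-1$ on $H_1(F,\ZZ)$ and satisfies $t^*L\cong L$. Once an origin is chosen, it has the form $x\mapsto a-x$, so it is an involution. Every line bundle algebraically equivalent to $L$ is a translate of $L$, so inversions exist and form a $K$-torsor.

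A \emph{symmetry} of $G$ is an automorphism that is the identity on $\CC^*$ and induces $-1$ on $K$. Conjugation by a lift of an inversion to $L$ is a symmetry.

\begin{lemma}\label{lm symmetries}
\begin{enumerate}
\item[(1)] This construction is a bijection from inversions to symmetries. The symmetry of an inversion and its action on $\PP(V)$ determine each other.
\item[(2)] Let $\rho$ be an involution of the group $G$ that restricts to the identity or to complex conjugation on $\CC^*$. Then some symmetry commutes with $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetries form a torsor under the character group of $K$, which the commutator pairing identifies with $K$. Our map is equivariant, hence bijective. The rest of (1) follows from Schur's lemma and the faithfulness of $V$.

For (2), define $\epsilon=\pm1$ by requiring $\rho(\zeta)=\zeta^\epsilon$ for all roots of unity $\zeta$. Take a symmetry $s$ and write $\rho s\rho=\chi s$, with $\chi$ a character of $K$. For a character $\psi$, the symmetry $\psi s$ commutes with $\rho$ exactly when
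\[
\chi(x)=\psi(x-\epsilon\rho x)\quad\text{for all }x\in K.
\]
Such a $\psi$ exists if $\chi$ is trivial on the kernel of $1-\epsilon\rho$. Let $x$ be in this kernel and let $h\in G$ be a lift of finite order. Then $\rho(h)=\lambda h^\epsilon$ and $s(h)=\mu h^{-1}$ for some roots of unity $\lambda,\mu$. Hence
\[
\rho s\rho(h)=\rho(\lambda\mu^\epsilon h^{-\epsilon})=\lambda^\epsilon\mu\,(\lambda h^\epsilon)^{-\epsilon}=\mu h^{-1}=s(h),
\]
so $\chi(x)=1$.
\end{proof}

If $2K=0$, the identity of $G$ is a symmetry. We call the corresponding inversion \emph{canonical}.

The next lemma will isolate this case. Let $\vartheta:F\dashrightarrow\PP(V^\vee)$ be the map given by $|L|$. For $0\neq g\in K$, let $\eta_g$ be the vector field on $\PP(V^\vee)$ defined by $\tilde g\in\End V$. Call an elliptic curve $E\subset A$ \emph{special} if $L\cdot E\leq2$ and $L$ is numerically a sum $N+N'$ of nef classes, where $N\cdot E=0$ and $N\cdot E'\geq2$ for every other elliptic curve $E'\subset A$. Here elliptic curves in $A$ are understood to be subgroups.

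\begin{lemma}\label{lm special}
Assume that $n\geq2$.
\begin{enumerate}
\item[(1)] If $A$ is generated by special curves, then $2K=0$.
\item[(2)] Suppose that $c=n+1$ and that $\vartheta$ is dominant. If $\eta_g\wedge d\vartheta(\xi)=0$ identically for some $0\neq g\in K$ and $0\neq\xi\in\Lie A$, then $A$ contains a special curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose special curves such that $E_1\times\dots\times E_n\to A$ is an isogeny, with decompositions $L\equiv N_k+N_k'$. For $l\neq k$ we have $2\geq L\cdot E_l\geq2+N_k'\cdot E_l$. Thus $L\cdot E_l=2$ and $N_k'\cdot E_l=0$. Nef classes are semipositive Hermitian forms, so $\Lie E_k$ lies in the kernel of $N_k$ and $\Lie E_l$ in that of $N_k'$. These two lines are therefore orthogonal for $L$. The pull-back of $L$ is then a product polarization of type $(2,\dots,2)$. Its kernel is killed by $2$ and contains the preimage of $K$.

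(2) Take $\tilde g$ of finite order, and an eigenbasis $\vartheta_0,\dots,\vartheta_n$ of $V$ with eigenvalues $\lambda_0,\dots,\lambda_n$. Since $\vartheta$ is generically finite, $d\vartheta(\xi)=u\,\eta_g$ for a non-zero rational function $u$. This means that
\begin{equation}\label{eq log}
\xi\log(\vartheta_k/\vartheta_l)=(\lambda_k-\lambda_l)\,u .
\end{equation}
Let $E$ be the smallest abelian subvariety with $\xi\in\Lie E$, and let $O$ be a general $E$-orbit. The integral curves of $\xi$ in $O$ are Zariski dense, so $\xi$ is generically transverse to every prime divisor of $O$. As $\tilde g$ is not scalar, some ratio $\vartheta_k/\vartheta_l$ is non-constant on $O$ and vanishes along a prime divisor $C\subset O$.

Take residues in \eqref{eq log} along the integral curve through a general point of $C$. We obtain $r\neq0$ such that $(\lambda_k-\lambda_l)r\in\ZZ$ for all $k,l$. The eigenvalues thus lie on a real line and on the unit circle, so there are at most two of them. Choose $h\in G$ not commuting with $\tilde g$. It permutes the eigenspaces without fixing any. Hence $V=V_+\oplus V_-$, with two eigenspaces of dimension $c/2$ exchanged by $h$.

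The map
\[
F\dashrightarrow\PP(V_+^\vee)\times\PP(V_-^\vee)
\]
is dominant, and its target has dimension $n-1$. By \eqref{eq log} it is constant on general $E$-orbits. So $E$ is an elliptic curve, and the induced map on $F/E$ is generically finite.

The moving parts of the systems $|V_\pm|$ are pulled back from $F/E$. They are translates of each other, so they have the same numerical class $N$, the pull-back of a class $\overline N$. This class is big, hence ample, and $\chi(\overline N)\geq c/2$. The fixed part of $|V_+|$ has nef class $N'=L-N$. Since $N^{n-1}=(n-1)!\,\chi(\overline N)\,[E]$, we get
\[
c=\frac{(N+N')^n}{n!}\geq\frac{N^{n-1}\cdot N'}{(n-1)!}=\chi(\overline N)\,(L\cdot E)\geq\frac c2\,(L\cdot E).
\]
Thus $L\cdot E\leq2$. Finally, let $E'\neq E$ be an elliptic curve. Its general orbit is not contracted by both systems $|V_\pm|$, so it carries a pencil of degree $N\cdot E'$. Hence $N\cdot E'\geq2$.
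\end{proof}

\subsection{The monodromy of inversions}

Let $Z\in\Mm$ be such that $U\subset\Pic Z$, the class $v$ is nef, and $U$ contains an ample class. Let $\pi:Z\to\PP^n$ be the fibration of class $v$ and let $L$ be the line bundle of class $v^*$. Then $L$ is ample on the fibres, and the Fujiki relation gives
\[
h^0(F_b,L)=\frac1{n!}\int_Z v^n(v^*)^n=c \qquad (b\in B^o).
\]
The isomorphism class of the group $K$ of $(F_b,L)$ does not depend on $b$.

In the theta group of each fibre, the elements of order dividing $2c$ form an extension of $K$ by the $2c$-th roots of unity. These finite groups form a local system on $B^o$. So over a small ball $B\subset B^o$, one fixed theta group $G$ acts on $L|_{\pi^{-1}(B)}$, and there is a $G$-equivariant isomorphism
\begin{equation}\label{eq flat}
\pi_*L|_B\cong V\otimes\Oo_B .
\end{equation}
The inversions of the fibres form a finite \'etale cover $\Ii\to B^o$ of degree $c^2$. Its sections over $B$ correspond to the symmetries of $G$. If $2K=0$, the canonical inversions form a global section.

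\begin{proposition}\label{pr trivial}
Assume Hypothesis \ref{hyp}, and suppose that $\Pic Z=U$. Then either $2K=0$ or the cover $\Ii\to B^o$ is trivial.
\end{proposition}

\begin{proof}
Suppose that $2K\neq0$. Then $c\geq3$, so we are in case (2) of Hypothesis \ref{hyp}, and $n\geq2$.

We begin with a standard observation (compare \cite{Ogu}):
\begin{quote}
$(*)$\quad Over a dense Zariski open subset of $B^o$, the only monodromy invariant abelian subvarieties of $A_b$ are $0$ and $A_b$.
\end{quote}
Indeed, the restriction $H^2(Z,\QQ)\to H^2(F_b,\QQ)$ kills $v$ and $\sigma$, hence also the transcendental lattice $M$. By Deligne's global invariant cycle theorem, the invariant part of $H^2(F_b,\QQ)$ is spanned by $L$. A non-trivial invariant subvariety and its orthogonal complement would split $L$ into two independent invariant classes.

\smallskip
\emph{Step 1: a second fibration.} Suppose that a prime divisor has class $av+a'v^*$ and negative square. By Theorem \ref{tm facts}(e), $1/a$ and $1/a'$ are integers, so the class is $\pm(v-v^*)$. This is excluded. By Theorem \ref{tm facts}(d) the set $\Delta\cap U$ is finite, so $v^*$ lies in the closure of a chamber. By (e) it is nef on a birational model of $Z$.

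We apply Theorem \ref{tm SYZ} to that model. The space $H=H^0(Z,L)$ has dimension $n+1$, the system $|L|$ has no fixed component, and the map
\[
\varpi:Z\dashrightarrow\PP(H^\vee)
\]
is dominant with Lagrangian general fibres.

\smallskip
\emph{Step 2: $\varpi$ is dominant on a general fibre of $\pi$.} Choose a dense Zariski open set $Z'\subset\pi^{-1}(B^o)$ on which $\varpi$ is a submersion and $\Phi=(\pi,\varpi)$ is a submersion onto a smooth locally closed subvariety $\Xi$. Let $z\in Z'$ and $b=\pi(z)$. The kernels of $d\pi_z$ and $d\varpi_z$ are Lagrangian, so they are $\sigma$-dual to the images of $\pi^*$ and $\varpi^*$ in $T_z^*Z$. Hence
\[
\ker d\Phi_z\subset\Lie A_b=T_b^*\PP^n
\]
consists of the $\alpha$ with $\pi^*\alpha\in\operatorname{im}\varpi^*$. This is the first projection of the conormal space of $\Xi$ at $\Phi(z)$, so it depends only on $\Phi(z)$.

The components of the fibres of $\Phi|_{Z'}$ are thus algebraic subvarieties with constant tangent space. They are therefore open in orbits of abelian subvarieties. So $\ker d\Phi_z$ is a rational subspace of $H_1(F_b,\RR)$, varying continuously with $z$. Since $Z'\cap F_b$ is connected, these subspaces form a local subsystem over $\pi(Z')$.

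By $(*)$, the restriction $\varpi|_{F_b}$ is generically finite or constant for general $b$. It is not constant, because $L|_{F_b}$ is ample and the base locus of $|L|$ meets $F_b$ in codimension at least two. So it is dominant, and $H\to H^0(F_b,L)$ is injective. As $c\leq n+1$, this map is an isomorphism. Let $B'\subset B^o$ be a dense Zariski open set over which these conclusions hold.

\smallskip
\emph{Step 3: a very general $A_b$ contains no special curve.} For very general $b$, the Hodge classes of $F_b$ remain Hodge along every path in $B^o$. The monodromy then preserves $L$, the N\'eron--Severi group, the nef cone and the set of classes of elliptic curves. Hence it permutes the special curves. If there were one, they would generate $A_b$ by $(*)$, and Lemma \ref{lm special}(1) would give $2K=0$.

\smallskip
\emph{Step 4: comparing two trivializations of $\pi_*L$.} Over a small ball $B\subset B'$, the isomorphism \eqref{eq flat} gives a $K$-equivariant map $\vartheta:\pi^{-1}(B)\dashrightarrow P=\PP(V^\vee)$. By Step 2,
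\[
\varpi(z)=\gamma(\pi(z))\,\vartheta(z)
\]
for a holomorphic family of isomorphisms $\gamma(b):P\to\PP(H^\vee)$. We claim that $\gamma$ is constant.

Fix a very general $b\in B$ and use $\gamma(b)$ to identify the two projective spaces. Let $x_1,\dots,x_n$ be coordinates on $B$. Their Hamiltonian vector fields $\xi_1,\dots,\xi_n$ form a basis of $\Lie A_b$. The derivatives $\gamma_r=\partial\gamma/\partial x_r(b)$ are vector fields on $P$, and along $F_b$ we have
\[
d\varpi=d\vartheta+\sum_r\gamma_r\,dx_r .
\]
Let $\Pi$ be the Poisson bivector of $\sigma$. The fibres of $\varpi$ are Lagrangian, so $(\wedge^2d\varpi)(\Pi)=0$. The $x_r$ Poisson commute. Hence, with a suitable sign convention for the $\xi_r$,
\begin{equation}\label{eq Poisson}
(\wedge^2d\vartheta)(\Pi)+\sum_r\gamma_r\wedge d\vartheta(\xi_r)=0 .
\end{equation}
This is an identity of meromorphic sections of $\vartheta^*(\wedge^2T_P)$ over $F_b$, and $K$ acts on the space of such sections.

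By \eqref{eq End}, the fields $\eta_g$ with $g\neq0$ form a basis of $H^0(P,T_P)$. Write
\[
\sum_r\gamma_r\otimes\xi_r=\sum_{g\neq0}\eta_g\otimes\xi_g,\qquad \xi_g\in\Lie A_b .
\]
The first term of \eqref{eq Poisson} is $K$-invariant, because $K$ preserves $\Pi$. The terms $\eta_g\wedge d\vartheta(\xi_g)$ transform by pairwise distinct non-trivial characters. So each of them vanishes. Lemma \ref{lm special}(2) and Step 3 now give $\xi_g=0$ for all $g$. Hence $\gamma_r=0$ for all $r$. Thus $d\gamma$ vanishes on a dense subset of $B$, which proves the claim.

\smallskip
Over $B'$, every inversion acts projectively on $H\cong H^0(F_b,L)$. This defines a map $\Ii|_{B'}\to\PGL(H)$. By Lemma \ref{lm symmetries}(1) and the claim, it is locally constant and injective on each fibre. So $\Ii$ is trivial over $B'$, and therefore over $B^o$.
\end{proof}

\begin{lemma}\label{lm extend}
If $\Pic Z=U$, every section of $\Ii\to B^o$ extends to an automorphism of $Z$ inducing $\tau$.
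\end{lemma}

\begin{proof}
A section of a finite \'etale cover is algebraic, so it defines a birational involution $t$ of $Z$. The Hodge isometry $t^*$ preserves $U$ and fixes $v$, so it is the identity on $U$. It fixes an ample class, and thus $t$ is biregular. The map $t$ fixes the local functions on the base and reverses their Hamiltonian vector fields. Hence $t^*\sigma=-\sigma$, and $t^*=-1$ on the transcendental lattice $M$.
\end{proof}

\subsection{Inversions commuting with an involution}

\begin{proposition}\label{pr commute}
Assume Hypothesis \ref{hyp}. Let $Z\in\Mm$ be such that $U\subset\Pic Z$, the class $v$ is nef, and $U$ contains an ample class. Let $i$ be an involution of $Z$ that is either holomorphic and trivial on $U$, or antiholomorphic and equal to $-1$ on $U$. Then $\tau$ is induced by a holomorphic involution $t$ of $Z$ commuting with $i$.
\end{proposition}

\begin{proof}
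Let $\Omega$ be a small ball around the point $p_0=Z$ in the locus of $\Mm$ where the period lies in $M_\CC$. It has dimension $b_2-4\geq1$, and $\Pic\Xx_p=U$ for very general $p\in\Omega$. The bundle $L$ extends to $\Xx|_\Omega$, and by Theorem \ref{tm SYZ} the fibration extends to $\Xx|_\Omega\to\Omega\times\PP^n$. After shrinking $\Omega$, this map is smooth over $\Omega\times B$ for a small ball $B\subset B^o$.

The inversions form a trivial cover of $\Omega\times B$. Choose a section of it: the canonical one if $2K=0$, and any one otherwise. For very general $p$, Proposition \ref{pr trivial} and Lemma \ref{lm extend} show that this section agrees over $\{p\}\times B$ with an automorphism of $\Xx_p$ inducing $\tau$. In particular $\tau\in\Mon$. By Theorem \ref{tm facts}(a), $\tau$ fixes every point of $\Omega$, which we take small enough for a class of $U$ to stay ample.

By Lemma \ref{lm lifts}, the automorphisms just found are restrictions of the finitely many lifts of $\tau$. One lift occurs for a sequence of points $p$ tending to $p_0$. By continuity, its restriction $t$ to $Z$ agrees over $B$ with the chosen section. By analytic continuation, $t$ is an involution over $\PP^n$. It induces $\tau$, so it preserves $L$, and it restricts to an inversion of every smooth fibre.

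The assumption on $i$ says that the line bundles of classes $v$ and $v^*$ are preserved by pull-back, followed by conjugation in the antiholomorphic case. So $i$ permutes the fibres of $\pi$ and lifts to a map $\tilde\imath:L\to L$, linear or antilinear on fibres, whose square is a scalar. Conjugation by $i$ therefore permutes the sections of $\Ii\to B^o$. If $2K=0$, it preserves the canonical section, and we are done.

If $2K\neq0$, we have found $c^2$ involutions $t$, and they give all the sections of $\Ii$. Their pairwise products form a group of automorphisms of $Z$, normalized by $i$, that restricts isomorphically to the group $K$ of each smooth fibre. The lifts of these automorphisms to $L$ form a group $G$, which restricts isomorphically to the theta group of each smooth fibre. Conjugation by $\tilde\imath$ is an involution $\rho$ of $G$ as in Lemma \ref{lm symmetries}(2). Choose $t$ whose symmetry commutes with $\rho$. Then $iti^{-1}$ has the same symmetry as $t$, so $iti^{-1}=t$.
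\end{proof}

\section{Brane involutions on the mirror}\label{sc mirror}

\subsection{The hyperk\"ahler mirror and its existence}

We follow \cite[Section 6.4]{Huy} and \cite[Section 4.1]{FJM}. Let $\pr:\Gamma_\RR\to M_\RR$ be the orthogonal projection. A hyperk\"ahler structure $(X,\sigma_X,\omega_X)$ is \emph{admissible} if
\[
\omega_X\cdot v=\Ima\sigma_X\cdot v=0 .
\]
For $\beta\in M_\RR$ we then set
\begin{equation}\label{eq mirror}
\begin{aligned}
\Ree\check\sigma&=v^*+\beta-\tfrac12(\beta^2-\omega_X^2)\,v,\\
\Ima\check\sigma&=\pr(\omega_X)-(\beta\cdot\omega_X)\,v,\\
\check\omega&=\pr(\Ima\sigma_X)-(\beta\cdot\Ima\sigma_X)\,v .
\end{aligned}
\end{equation}
The class $\check\sigma$ is a period, $\check\omega\cdot\check\sigma=0$ and $\check\omega^2>0$. A \emph{hyperk\"ahler mirror} according to $U$ and $\beta$ is a hyperk\"ahler structure $(Y,\check\sigma,\pm\check\omega)$ with $Y\in\Mm$.

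In \cite{FJM} the B-field may have a component along $v$, which does not affect \eqref{eq mirror}. The vectors $v$ and $v^*$ are interchanged in the displayed definition of $\check\sigma$ there. We use Huybrechts' formula, which makes $\check\sigma$ orthogonal to $\check\omega$.

By Theorem \ref{tm facts}(c), the mirror exists exactly when no wall class is orthogonal to the three classes \eqref{eq mirror}. This has the following consequence.

\begin{proposition}\label{pr existence}
Let $(X,\sigma_X,\omega_X)$ be admissible and let $\Lambda\subset M$ be a non-zero non-degenerate sublattice.
\begin{enumerate}
\item[(1)] If some $D\in\Delta\cap M$ is orthogonal to $\Lambda$, $\omega_X$ and $\Ima\sigma_X$, then no $\beta\in\Lambda_\RR$ gives a mirror.
\item[(2)] Otherwise the mirror exists for all $\beta\in\Lambda_\RR$ outside a countable union of proper real algebraic subsets.
\end{enumerate}
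Case (2) occurs whenever $\pr(\Ree\sigma_X)\in\Lambda_\RR$, and in particular for $\Lambda=M$.
\end{proposition}

\begin{proof}
Write $D\in\Delta$ as $av+a'v^*+m$ with $m\in M$. Then
\[
D\cdot\Ree\check\sigma=a+m\cdot\beta-\tfrac{a'}2(\beta^2-\omega_X^2).
\]
This polynomial in $\beta\in\Lambda_\RR$ vanishes identically if and only if $a=a'=0$ and $m\perp\Lambda$. In that case $D\cdot\Ima\check\sigma=D\cdot\omega_X$ and $D\cdot\check\omega=D\cdot\Ima\sigma_X$. This proves (1) and (2). If $\pr(\Ree\sigma_X)\in\Lambda_\RR$, a class as in (1) would be orthogonal to $W_X$, against Theorem \ref{tm facts}(c).
\end{proof}

\subsection{The direct and indirect transforms}

Let $i$ be a brane involution of an admissible structure $(X,\sigma_X,\omega_X)$. Denote by $\iota$ its action on $\Gamma$, and by $T$ and $S$ the invariant and anti-invariant lattices. Suppose that $U$ lies in $T$ or in $S$. The isotropic class $v$ cannot be orthogonal to $W_X$, so $v\cdot\Ree\sigma_X\neq0$. Hence $U$ lies in the same eigenspace as $\Ree\sigma_X$.

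The \emph{direct mirror involution in cohomology} is $\iota$, viewed on the mirror through the markings. The \emph{indirect mirror involution in cohomology} is $\iota\tau$. When $U\subset S$, the latter is $-1$ on $U\oplus T$ and $+1$ on $M\cap S$, so it is the involution defined in \cite{FJM}. Our definition also covers $U\subset T$.

\begin{proposition}\label{pr key}
Assume Hypothesis \ref{hyp}. Let $\iota$ be a geometric involution with $\iota|_U=\pm\id$, and let $M^+$ and $M^-$ be its eigenlattices in $M$. If one of them is negative definite, suppose that it contains no wall class. Then $\iota\tau$ is geometric.
\end{proposition}

\begin{proof}
Choose very general maximal positive subspaces $P^\pm\subset M^\pm_\RR$. Their sum $P$ is an $\iota$-invariant positive plane. The lattice $M_0=M\cap P^\perp$ is either zero or the negative definite eigenlattice. In both cases it contains no wall class.

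By Theorem \ref{tm facts}(d), there is an integer $k>0$ with $D^2>-2k$ for all $D\in\Delta$. We claim that no wall class is orthogonal to $P$ and to $v^*+k'v$ for a real number $k'\geq k$. Such a class would be $D=a(v^*-k'v)+m$ with $a\in\ZZ$ and $m\in M_0$. If $a=0$ it lies in $M_0$, and if $a\neq0$ then $D^2\leq-2k$. Both are impossible.

Put $\kappa=v^*+kv$. By Theorem \ref{tm facts}(c), there is $Z\in\Mm$ with $\langle\Ree\sigma_Z,\Ima\sigma_Z\rangle_\RR=P$ on which $\kappa$ or $-\kappa$ is K\"ahler. Passing to the conjugate complex structure if necessary, we may assume that $\kappa$ is K\"ahler. By the claim and Theorem \ref{tm facts}(b), so is $v^*+k'v$ for every $k'\geq k$. Hence $v$ is nef.

The space $W_Z=P\oplus\RR\kappa$ is $\iota$-invariant. By Proposition \ref{pr transport}, $\iota$ is induced by an isometric involution $i_Z$. It is holomorphic if $\iota|_U=\id$ and antiholomorphic if $\iota|_U=-\id$. Proposition \ref{pr commute} gives a holomorphic involution $t$ that induces $\tau$ and commutes with $i_Z$. Since $t$ fixes $\kappa$, it is an isometry. So $i_Zt$ is an isometric involution inducing $\iota\tau$, which is therefore geometric by Proposition \ref{pr transport}.
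\end{proof}

We can now prove the main result.

\begin{theorem}\label{tm main}
Let $(X,\sigma_X,\omega_X)$ be an admissible hyperk\"ahler structure on a marked IHS manifold, with a brane involution $i$. Let $Y$ be its hyperk\"ahler mirror according to $U$ and $\beta$, where $i$, $U$ and $\beta$ are as in a row of the table.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{Type of } i & U\text{ lies in} & \beta\text{ lies in} & \text{Type of }\check\imath & \text{Transform}\\
\hline
\BBB & T & T_\RR & \BBB & \text{direct}\\
\BBB & T & S_\RR & \ABA & \text{indirect}\\
\hline
\BAA & S & S_\RR & \AAB & \text{direct}\\
\BAA & S & T_\RR & \BAA & \text{indirect}\\
\hline
\ABA & T & T_\RR & \ABA & \text{direct}\\
\ABA & T & S_\RR & \BBB & \text{indirect}\\
\hline
\AAB & S & S_\RR & \BAA & \text{direct}\\
\AAB & S & T_\RR & \AAB & \text{indirect}\\
\hline
\end{array}
\]
\begin{enumerate}
\item[(1)] In the direct rows, $\iota$ is induced by a brane involution $\check\imath$ of $Y$ of the indicated type, whatever the deformation type of $X$.
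\item[(2)] In the indirect rows, $\iota\tau$ is induced by a brane involution $\check\imath$ of $Y$ of the indicated type whenever Hypothesis \ref{hyp} holds. In particular, this is so for K3 surfaces and for all manifolds of $\mathrm{K3}^{[n]}$, generalized Kummer, OG6 or OG10 type.
\item[(3)] The conclusion of (2) also holds if $\Aut_0(X)$ has odd order and $\iota\tau\in\Mon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\epsilon_1,\epsilon_2,\epsilon_3)$ be the signs of $i$. Put $\check\iota=\iota$ and $e=1$ in the direct rows, and $\check\iota=\iota\tau$ and $e=-1$ in the indirect rows. In every row, $\check\iota$ acts by $\epsilon_2$ on $U$ and on $\beta$. It acts by $e\epsilon_1$ on $\pr(\omega_X)$ and by $e\epsilon_3$ on $\pr(\Ima\sigma_X)$.

Distinct eigenspaces are orthogonal. So $\beta\cdot\omega_X=0$ unless $e\epsilon_1=\epsilon_2$, and $\beta\cdot\Ima\sigma_X=0$ unless $e\epsilon_3=\epsilon_2$. By \eqref{eq mirror}, the classes $\check\omega$, $\Ree\check\sigma$ and $\Ima\check\sigma$ are eigenvectors of $\check\iota$, with eigenvalues
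\[
(e\epsilon_3,\ \epsilon_2,\ e\epsilon_1).
\]
These are the types in the fourth column. By Proposition \ref{pr transport}, it remains to show that $\check\iota$ is geometric.

The same proposition, applied to $X$, shows that $\iota$ is geometric. This proves (1).

For (2) we check the condition in Proposition \ref{pr key}. Suppose that $M^+$ or $M^-$ is negative definite. The eigenvectors $\pr(\omega_X)$ and $\pr(\Ima\sigma_X)$ have positive square, so both lie in the other eigenspace. Thus $\epsilon_1=\epsilon_3$, and there are two cases.
\begin{itemize}
\item If $i$ has type $\BBB$, the definite lattice is $M^-$. It is orthogonal to $W_X$.
\item If $i$ has type $\ABA$, the definite lattice is $M^+$. The involution $\iota\tau$ is $-1$ on $M^+$ and $+1$ on $W_Y$, so $M^+$ is orthogonal to $W_Y$.
\end{itemize}
In either case the lattice contains no wall class, by Theorem \ref{tm facts}(c). Hence $\iota\tau$ is geometric. The assertion on the known types is Lemma \ref{lm known}.

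For (3), choose a ray of $W_Y$ fixed by $\iota\tau$. For the corresponding complex structure, Theorem \ref{tm facts}(a) gives an automorphism $f$ inducing $\iota\tau$. Its square lies in $\Aut_0$, so it has odd order $d$. Then $f^d$ is an involution inducing $\iota\tau$.
\end{proof}

\begin{remark}
Parts (1) and (3) contain the existence statements of \cite[Theorem 4.13]{FJM}. The negative statement there about type $\ABA$ concerns planes $U\subset S$, so it does not conflict with our sixth row. In the direct rows the mirror exists for very general $\beta$ allowed by the table, as soon as some $\beta\neq0$ is allowed. This follows from Proposition \ref{pr existence}, which also decides existence for very general $\beta$ in the indirect rows.
\end{remark}

\section{Some examples}\label{sc examples}

\subsection{From $\BBB$ to $\ABA$ on a K3 surface}

\begin{example}
Let $X$ be an admissible K3 surface with a non-trivial $\BBB$-involution and $U\subset T$. Suppose that no $(-2)$-class of $M\cap T$ is orthogonal to $\omega_X$. For very general $\beta\in S_\RR$ the mirror exists, and the indirect transform is an $\ABA$-involution whose fixed locus consists of two tori.
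\end{example}

\begin{proof}
Apply Proposition \ref{pr existence} with $\Lambda=S\cong E_8(-2)$, and then Theorem \ref{tm main}. The invariant lattice of $\iota\tau$ is $U\oplus E_8(-2)$, with invariants $(r,a,\delta)=(10,8,0)$. The fixed locus is given by Nikulin's classification, recalled in \cite[Section 2.4]{FJM}.
\end{proof}

\subsection{A monodromy involution that is not geometric}

The proof in \cite{FJM} lifts an arbitrary monodromy involution compatible with the hyperk\"ahler structure \cite[Lemma 4.12]{FJM}. This is not possible when $\Aut_0$ is arbitrary.

\begin{example}\label{ex Kummer}
For every $n\geq2$ there is a generalized Kummer variety of dimension $2n$ with an involution $\iota\in\Mon$ that fixes a K\"ahler class, sends $\sigma$ to $-\sigma$, and is not geometric.
\end{example}

\begin{proof}
Let $A=E\times E$ with $E=\CC/\ZZ[\sqrt{-1}]$, and let $X$ be its generalized Kummer variety of dimension $2n$. By \cite[Corollary 5]{BNS}, $\Aut_0(X)=A[n+1]\rtimes\{\pm1\}$. Multiplication by $\sqrt{-1}$ gives an antisymplectic automorphism of finite order whose square lies in $\Aut_0(X)$. It therefore induces an involution $\iota$ fixing a K\"ahler class.

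The automorphisms inducing $\iota$ come from the maps $x\mapsto\pm\sqrt{-1}\,x+a$ with $a\in A[n+1]$. Their squares have linear part $-1$, so none of them is an involution. We conclude by Proposition \ref{pr transport}.
\end{proof}

\subsection{A singular K3 surface}

We finish by showing that Theorem \ref{tm main}(2), with its hypothesis removed, is false for orbifolds. In this setting deformations and monodromy refer to locally trivial families.

\begin{example}\label{ex orbifold}
There is a K3 surface $X$ with rational double points and Fujiki constant $3=n+2$, carrying a holomorphic antisymplectic involution, such that $\iota\tau$ is not a monodromy operator for some hyperbolic plane in $S$.
\end{example}

\begin{proof}
Let $\Gamma=U\oplus U'\oplus\ZZ h$, where $U'$ is a hyperbolic plane and $h^2=2$. Let $R=A_2(-1)^{5}\oplus E_7(-1)$. The $2$-parts of the discriminant forms of $\Gamma(3)$ and $R$ have order two, with generators of square $3/2$ and $-3/2$. The $3$-parts are the forms
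\[
\tfrac23(x_1x_2+x_3x_4+x_5^2)\quad\text{and}\quad-\tfrac23(y_1^2+\dots+y_5^2)
\]
on $\mathbb{F}_3^5$. They admit an anti-isometry with $y_5=x_5$ that matches the spans of the first four coordinates. By \cite[Section 1]{Nik}, $\Gamma(3)$ and $R$ are then primitive orthogonal complements in the K3 lattice.

Let $\iota$ be $-1$ on $U\oplus U'$ and $+1$ on $h$. It glues with the diagram automorphism of $R$ that flips the first four copies of $A_2$. Take a very general period in $(U\oplus U')_\CC$. The surjectivity of the period map and the Torelli theorem give a K3 surface with an antisymplectic involution, on which $h$ is nef and contracts exactly the configuration $R$. Let $X$ be the contraction. Then $H^2(X,\ZZ)=\Gamma(3)$, so the primitive form is that of $\Gamma$ and $c=3$.

By simultaneous resolution, a monodromy operator of $X$ extends to an isometry of the K3 lattice preserving $R$. It therefore acts on $\Gamma/3\Gamma$ by a signed permutation of the $y_k$. The group of signed permutations has order $2^5\cdot5!$, which is not divisible by $9$.

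For $m\in U'$, let $E_m$ be the isometry
\[
v\mapsto v,\qquad v^*\mapsto v^*+m-\tfrac12m^2\,v,\qquad x\mapsto x-(x\cdot m)\,v\quad(x\in M).
\]
The hyperbolic plane $E_m(U)$ lies in $S$, and its involution is $\tau_m=E_m\tau E_m^{-1}$. One has $\tau_m\tau_0=E_{2m}$, and these isometries form a group of order $9$ modulo $3$. So some $\tau_m$ is not a monodromy operator. Since $\iota$ is one, $\iota\tau_m$ is not.
\end{proof}

\end{document}
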